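\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathbb Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\Zero}{Zero}

\title{Optimal Degree Bounds for Differential Chow Forms\\ and Their Computation}
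\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a prime ordinary differential ideal of dimension $d$ be given by a characteristic set under an arbitrary ranking, with $p\ge2$ elements of degree at most $m$, where $m\ge2$, and with Jacobi number at most $J$. We show that the largest possible degree of its differential Chow form in one block of variables is
\[
\bigl(m^p\,p^J\max\{1,m/\lambda\}^{\lambda J}\bigr)^{\Theta(1)},\qquad \lambda^\lambda=\min\{p,d+1\},
\]
and that the outer exponent tends uniformly to $1$ as $\min\{p,d\}\to\infty$. The exponent $p(J+1)$ of $m$ in the bound of Li and Li thus drops to $O(p+J\log p/\log\log p)$, and this cannot be improved. We also give a probabilistic algorithm which computes a straight-line program for the differential Chow form in a number of operations polynomial in the size of the input and the degree of the output.

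\medskip\noindent
\emph{Keywords:} differential Chow form, differential degree, Jacobi number, characteristic set, straight-line program.
\end{abstract}

\section{Introduction}

The Chow form encodes an algebraic variety in a single polynomial, and much of effective elimination theory rests on it. Its degree is controlled by B\'ezout's theorem, and its computation is well understood. Caniglia gave a single exponential algorithm \cite{Can}. Jeronimo, Krick, Sabia and Sombra showed how to obtain a straight-line program for it in probabilistic time polynomial in the size and the geometric degree of the input \cite{JKSS}.

Gao, Li and Yuan introduced the differential Chow form $F$ of a prime differential ideal $\I$ \cite{GLY}. If $\I$ has dimension $d$ and order $h$, then $F$ has order $h$ and depends on $d+1$ blocks of variables. It has the same degree $r$ in every block, called the \emph{differential degree} of $\I$.

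Li and Li \cite{LL} studied how to compute $F$ from a characteristic set $\A=A_1,\dots,A_p$ of $\I$ in $n=p+d$ unknowns. They proved that $h$ is at most the Jacobi number $J$ of $\A$ and that, with $m_i=\deg A_i\le m$,
\begin{equation}\label{eq:old}
\deg F\le 2^{(h+1)(d+1)}\Bigl(2\sum_{i=1}^p(m_i-1)+1\Bigr)\prod_{i=1}^p m_i^{h+1}.
\end{equation}
From these bounds they obtained algorithms using $(nm)^{O(n^2(d+1)(J+1)^2)}$ arithmetic operations.

More is known for special elimination problems. D'Alfonso, Jeronimo and Solern\'o gave degree bounds and probabilistic algorithms for resolvents of certain prime differential ideals \cite{DJS}. For a system $y'=g(y)$ of degree $m$ in $n$ unknowns, Mukhina and Pogudin bounded the degree of the minimal equation of one coordinate by $\prod_{k=1}^n(1+k(m-1))$ and proved this sharp \cite{MP1}. Systems with outputs and inputs are treated in \cite{MP2,JL}, and closure properties of D-algebraic functions in \cite{KP}. These results do not determine the growth of $r$ for general characteristic sets, whose equations may be implicit and of very different orders.

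We determine this growth for all $p,m\ge2$ and $d,J\ge0$. For $x\ge1$ let $\lambda(x)\ge1$ be the solution of $\lambda^\lambda=x$, so that $\lambda(x)\sim\log x/\log\log x$. Put $q=\min\{p,d+1\}$ and
\begin{equation}\label{eq:B}
\mu=\max\bigl\{\log p,\ \log(p/q)+\lambda(q)\log m\bigr\},\qquad B=p\log m+J\mu .
\end{equation}
Theorem~\ref{th:main} states that the maximum of $\log r$ lies between two absolute positive multiples of $B$, and equals $(1+o(1))B$ as $q\to\infty$. In particular $r\le m^{O(p+J\log p)}$. On the other hand, no bound of the form $c(n,h)\,m^{O(n+h)}$ holds, even for orderly rankings. Since $J$ can exceed $h$ for other rankings, we also prove $r\le m^p(phm)^{O(h\lambda(p))}$ (Theorem~\ref{th:order}).

The upper bounds use B\'ezout's theorem with weights, as in \cite{MP1}. Here the weight of a derivative is a convex function of its order, shifted by a dual solution of Jacobi's assignment problem. Most derivatives of an equation then contribute a factor close to $1$ instead of $m$. The lower bound comes from a system which passes almost $h$ Taylor coefficients through about $\lambda(q)$ successive polynomial maps, each of which adds little to the order.

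Finally, we compute a straight-line program for $F$ in probabilistic time polynomial in $r$ and the input size (Theorem~\ref{th:alg}). If $\A$ is given by a program of length $L$, the worst case is $(nL)^{O(1)}m^{O(p+J\log p)}$ operations. The method combines Kaltofen's reconstruction of a polynomial from a power series root \cite{Kal} with Strassen's removal of divisions \cite{Str}. It needs one further inequality: the product of the leading degrees of $\A$ is at most $r$.

Section 2 collects the background. The upper bounds are proved in Section 3 and their optimality in Section 4. Section 5 gives the algorithm, and Section 6 lists what remains open.

\section{Preliminaries}

We refer to \cite{Kol,Ritt} for differential algebra. Throughout, $K$ is an ordinary differential field of characteristic zero, $\Y=\{y_1,\dots,y_n\}$, and $a^{[k]}=\{a,a',\dots,a^{(k)}\}$. Logarithms are natural and implied constants are absolute.

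\subsection{Characteristic sets and prolongations}

Let $\I\subset K\{\Y\}$ be a nonzero prime differential ideal of dimension $d$ and order $h$, with generic point $\xi$ and characteristic set $\A=A_1,\dots,A_p$. Let $m\ge2$ bound the degrees $m_i$, and put $e=\max_i\ord A_i$. We number the unknowns so that the leader of $A_i$ is $y_i^{(o_i)}$. As $\A$ is autoreduced,
\begin{equation}\label{eq:red}
e_{ij}:=\ord(A_i,y_j)\le o_j\qquad(j\le p),
\end{equation}
where $e_{ij}=-\infty$ if $y_j$ is absent from $A_i$.

A derivative is \emph{parametric} if it is neither a leader nor a derivative of a leader. The parametric derivatives of $\xi$ form a transcendence basis of $K\langle\xi\rangle$. Over the field they generate, $K\langle\xi\rangle$ is obtained by adjoining the leaders in turn, each $A_i$ being irreducible over the preceding field. This extension has degree
\[
\delta=\prod_{i=1}^p\deg\bigl(A_i,y_i^{(o_i)}\bigr).
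\]
Conversely, an autoreduced set with this irreducibility property is a characteristic set of a prime differential ideal.

Let $V_k$ be the algebraic variety over $K$ with generic point $\xi^{[k]}$. Suppose a characteristic set of $\I$ under an orderly ranking has orders $e_1,\dots,e_p$. Then $h=\sum e_i$, and its parametric derivatives of order at most $k$ form a transcendence basis of $K(V_k)$. Hence
\begin{equation}\label{eq:dim}
\dim V_k=d(k+1)+\sum_i\min\{e_i,k+1\},
\end{equation}
which equals $d(k+1)+h$ for $k\ge h$.

The \emph{Jacobi number} of $\A$ is $J=\max_\sigma\sum_i e_{i\sigma(i)}$, where $\sigma$ runs over the injections of $\{1,\dots,p\}$ into $\{1,\dots,n\}$. By \cite{LL}, $h\le J$. Equality holds for orderly rankings, since then $e_{ij}\le e_{ii}$.

\begin{lemma}\label{le:prol}
Let $Z_k$ consist of $\Y^{[k]}$ and the derivatives occurring in $\A^{[k]}$. In the space with coordinates $Z_k$, the differentials of $\A^{[k]}$ are linearly independent at $\xi$, and $\xi$ is a generic point of the unique component $X_k$ of $\Zero(\A^{[k]})$ through it. Every zero of $\A^{[k]}$ which specializes to $\xi$ is therefore a generic point of $X_k$.
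\end{lemma}
\begin{proof}
The members of $\A^{[k]}$ have distinct leaders, and their separants do not vanish at $\xi$. So $\xi$ is a smooth point of a component of codimension $p(k+1)$. By \eqref{eq:red}, all coordinates other than these leaders are parametric. They are algebraically independent at $\xi$, so $\xi$ is generic.
\end{proof}

\subsection{The differential Chow form and its partial degrees}

For $0\le i\le d$ let $\PP_i=u_{i0}+\sum_j u_{ij}y_j$ and $\bu_i=(u_{i0},\dots,u_{in})$. Let $\bu=(u_{ij})_{j\ge1}$ be differential indeterminates over $K\langle\xi\rangle$, and put $\zeta_i=-\sum_j u_{ij}\xi_j$. By \cite{GLY}, the differential polynomials which vanish for $u_{i0}=\zeta_i$ form the ideal $\sat(F)$ of an irreducible polynomial $F$, the differential Chow form. It has the following properties.
\begin{itemize}
\item[(F1)] $F$ has order $h$, has order $h$ in each $u_{i0}$, and is homogeneous of the same degree $r$ in each block $\bu_i^{[h]}$.
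\item[(F2)] $F$ divides every element of $\sat(F)$ of order at most $h$ in $u_{00}$.
\end{itemize}
We also write $r=r(\xi)$. Adjoining new differential indeterminates to $K$ changes neither $h$ nor $r$. The same holds for an invertible linear change of the unknowns, which acts linearly on each block.

Let $f$ be a tuple of $N$ regular functions on an irreducible variety $X$ of dimension $N$. Put $\Deg f=[K(X):K(f)]$ if they are algebraically independent, and $\Deg f=0$ otherwise. We use two standard facts.
\begin{itemize}
\item[(D1)] Every fibre of $f$ has at most $\Deg f$ isolated points, with equality for a general fibre.
\item[(D2)] If $f$ depends polynomially on parameters, then specializing them cannot increase $\Deg f$.
\end{itemize}
The first follows from Zariski's main theorem and the normality of affine space. The second is the first applied to the product of $X$ and the parameter space.

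\begin{lemma}\label{le:bir}
We have $K(\bu^{[h]},\zeta^{[h]})=K(\bu^{[h]},\xi^{[h]})$. Consequently, if the $\zeta_i^{(l)}$ are regarded as functions on $V_h$ over $K(\bu^{[h]})$, then for $0\le k\le h$,
\[
\deg\bigl(F,u_{00}^{(k)}\bigr)=\Deg\bigl(\zeta^{[h]}\setminus\{\zeta_0^{(k)}\}\bigr).
\]
\end{lemma}
\begin{proof}
As in \cite{GLY}, differentiate the identity $F(\bu,\zeta)=0$ with respect to $u_{0j}^{(h-k)}$. At $(\bu,\zeta)$ this gives
\[
\frac{\partial F}{\partial u_{0j}^{(h-k)}}=\sum_{l=0}^k\binom{h-k+l}{l}\,\xi_j^{(l)}\,\frac{\partial F}{\partial u_{00}^{(h-k+l)}} .
\]
By (F1) and (F2), $\partial F/\partial u_{00}^{(h)}$ does not vanish there. So these equations determine $\xi_j,\dots,\xi_j^{(h)}$ in turn. The second assertion follows because $(\bu^{[h]},\zeta^{[h]})$ is a generic zero of $F$.
\end{proof}

\section{Degree bounds for differential Chow forms under arbitrary rankings}

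\subsection{A weighted B\'ezout inequality}

Let $T\ge h$, let $Z\supseteq\Y^{[T]}$ be a finite set of variables, and let $G\subset K[Z]$ be finite. Call $G$ \emph{admissible} if $\Zero(G)$ has a component $X$ of codimension $|G|$ whose generic point $\eta$ satisfies two conditions: its $\Y^{[T]}$-coordinates specialize to $\xi^{[T]}$, and its $\Y^{[h]}$-coordinates form a generic point of $V_h$.

Assign a \emph{level} in $\{0,\dots,T\}$ to each variable and each member of $G$, with $\lev y_j^{(k)}\le k$. Put
\[
\nu_k=\#\{z\in Z:\lev z\le k\}-\#\{g\in G:\lev g\le k\}-d(k+1).
\]
Given a positive nondecreasing function $\varphi$, give the variable $z$ the weight $\varphi(\lev z)$, and write $\wdeg$ for the weighted degree.

\begin{lemma}\label{le:count}
If $G$ is admissible, then
\[
r\le(h+1)\prod_{k=0}^{T-1}\Bigl(\frac{\varphi(k+1)}{\varphi(k)}\Bigr)^{\nu_k}\prod_{g\in G}\frac{\wdeg g}{\varphi(\lev g)} .
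\]
\end{lemma}
\begin{proof}
Take as indeterminates over $K(\eta)$ the $u_{0j}^{[h]}$ and $u_{ij}^{[T]}$ with $i,j\ge1$, a vector $\bb$ of length $(n+1)(h+1)$, and $\tau$. Define $u_{00}^{[h]}$ and $u_{i0}^{[T]}$ by requiring that $\PP_0^{[h]}$ and $\PP_1^{[T]},\dots,\PP_d^{[T]}$ vanish at $\eta$. Put $\ba=\bu_0^{[h]}-\tau\bb$.

The elements $\ba,\bb,\bu_1^{[T]},\dots,\bu_d^{[T]}$ are algebraically independent over $K$. Indeed, a relation among them persists when the $\Y^{[T]}$-coordinates of $\eta$ are specialized to $\xi^{[T]}$. By (F2) it is then divisible by $F(\ba+\tau\bb,\bu_1,\dots,\bu_d)$. This polynomial involves $\tau$ and the relation does not, so the relation is zero.

Let $K_1$ be the field they generate. The polynomial $F(\ba+\tau\bb,\bu_1,\dots,\bu_d)$ is irreducible and has degree $r$ in $\tau$, so $\tau$ has degree $r$ over $K_1$. Counting generators shows that $K_1(\eta,\tau)$ has transcendence degree
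\[
\dim X-d(T+1)-h=\nu_T-h
\]
over $K_1$. Choose a transcendence basis among the coordinates of $\eta$ and adjoin it to $K_1$ to obtain $K_2$. The degree of $\tau$ over $K_2$ is still $r$.

Over $K_2$, consider the following $|Z|+1$ equations in $Z$ and $\tau$:
\[
G=0,\qquad \PP_0^{[h]}=0\ \text{ with }\bu_0^{[h]}=\ba+\tau\bb,\qquad \PP_1^{[T]}=\dots=\PP_d^{[T]}=0,
\]
and the $\nu_T-h$ equations which fix the chosen coordinates. If the generators of $K_1$ are treated as variables, the displayed equations define the product of $\Zero(G)$ and an affine space, and our point is generic on a component of this product. Hence $(\eta,\tau)$, which is algebraic over $K_2$, is an isolated solution. Its conjugates give at least $r$ isolated solutions.

By continuity and scaling we may assume that the weights are integers. Substitute $z=\tilde z^{\,\varphi(\lev z)}+c_z$ with general constants $c_z$. Each isolated solution gives $\prod_z\varphi(\lev z)$ isolated solutions of the new system. There $\PP_i^{(k)}$ has degree at most $\varphi(k)$ in the $\tilde z$. Only the $h+1$ equations $\PP_0^{[h]}$ contain $\tau$, and they are linear in it. The bihomogeneous B\'ezout bound for isolated solutions \cite{MS} gives
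\[
r\prod_{z\in Z}\varphi(\lev z)\le(h+1)\varphi(T)^h\cdot\varphi(T)^{\nu_T-h}\prod_{k=0}^T\varphi(k)^d\prod_{g\in G}\wdeg g .
\]
With $\nu_{-1}=0$ we have $\varphi(T)^{\nu_T}\prod_{k=0}^T\varphi(k)^{\nu_{k-1}-\nu_k}=\prod_{k<T}(\varphi(k+1)/\varphi(k))^{\nu_k}$, and the lemma follows.
\end{proof}

Constant weights already improve \eqref{eq:old}, since $\deg F=(d+1)r$.

\begin{corollary}\label{co:flat}
We have $r\le(h+1)\prod_i m_i^{h+1}$. If $p=1$, then $r\le(h+1)m_1$.
\end{corollary}
\begin{proof}
Take $T=h$, $\varphi=1$ and $G=\A^{[h]}$, which is admissible by Lemma~\ref{le:prol}. If $p=1$, then $V_h$ is the hypersurface defined by an irreducible factor of $A_1$, and we let $G$ consist of this factor.
\end{proof}

\begin{example}
The differential Chow forms of $y_2-y_1'$ and $(y_1')^2y_2''-y_1$ have total degrees $4$ and $14$ \cite{LL}. Corollary~\ref{co:flat} gives the bounds $4$ and $18$, while \eqref{eq:old} gives $16$ and $8640$.
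\end{example}

\begin{lemma}\label{le:convex}
Suppose that $\varphi$ is convex and that differentiation raises the level of a variable by at most one. If $g$ has degree at most $m_0\ge1$ and involves only variables of level at most $\alpha$, then
\[
\wdeg g^{(k)}\le(m_0-1)\varphi(\alpha)+\varphi(\alpha+k).
\]
\end{lemma}
\begin{proof}
A monomial of $g^{(k)}$ has at most $m_0$ factors, of levels at most $\alpha+k_j$ with $k_j\ge0$ and $\sum k_j\le k$. The function $x\mapsto\varphi(\alpha+x)-\varphi(\alpha)$ is nondecreasing and superadditive.
\end{proof}

\subsection{Degree bound in terms of the Jacobi number}

The levels will come from the dual of Jacobi's assignment problem; see \cite{Oll} for its history.

\begin{lemma}\label{le:cover}
We have $e\le J$. For every real $\kappa\ge1$ there are integers $\alpha_i,\beta_j\ge0$ such that
\[
e_{ij}\le\alpha_i+\beta_j,\qquad \sum\alpha_i\le J,\qquad \sum\alpha_i+\sum\beta_j\le(1+1/\kappa)J,
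\]
and at most $Q=\min\{p,\kappa(d+1)\}$ of the $\alpha_i$ are nonzero.
\end{lemma}
\begin{proof}
Among the partial matchings of rows to columns of $(e_{ij})$ with the largest sum, take one with the most diagonal entries. If row $i$ were unmatched, we could match it to column $i$ and release the row, if any, which occupies that column. By \eqref{eq:red} the sum would not decrease, and there would be one more diagonal entry. So all rows are matched, and the largest sum is $J$. In particular $e\le J$.

By Egerv\'ary's theorem \cite[Theorem 17.1]{Sch}, this largest sum is the minimum of $\sum\bar\alpha_i+\sum\bar\beta_j$ over nonnegative integers with $e_{ij}\le\bar\alpha_i+\bar\beta_j$. Take a minimizer, put $E=\lfloor J/(\kappa(d+1))\rfloor$, and define
\[
\alpha_i=\max\{\bar\alpha_i-E,0\},\qquad
\beta_j=\begin{cases}\min\{o_j,\bar\beta_j+E\}&(j\le p),\\ \bar\beta_j+E&(j>p).\end{cases}
\]
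Then $e_{ij}\le\alpha_i+\beta_j$, again by \eqref{eq:red}. For $j\le p$ we have $\alpha_j+\beta_j\le\bar\alpha_j+\bar\beta_j$. This is clear if $\bar\alpha_j\ge E$, and otherwise the left side is at most $o_j=e_{jj}$. So the total is at most $J+dE\le(1+1/\kappa)J$. Finally, at most $J/(E+1)\le\kappa(d+1)$ of the $\bar\alpha_i$ exceed $E$.
\end{proof}

\begin{theorem}\label{th:explicit}
Put $P=p\log(3p)$. For all real $a>1$ and $\kappa\ge1$,
\[
\log r\le\sum_{i=1}^p\log m_i+J\Bigl[4+\Bigl(1+\frac1\kappa\Bigr)\bigl(\log(3mP)+(a-1)\log(3\kappa q)\bigr)+\frac{2a^2m^{1/a}}{a-1}\Bigr].
\]
\end{theorem}
\begin{proof}
For $J=0$ this is Corollary~\ref{co:flat}. Let $J\ge1$ and $T=2J$, and take $\alpha_i,\beta_j,Q$ from Lemma~\ref{le:cover}. Put
\[
Z=\{y_j^{(k)}:k\le T+\beta_j\},\qquad G=\{A_i^{(k)}:k\le T-\alpha_i\}.
\]
Then $\A^{[h]}\subseteq G\subset K[Z]$. The members of $G$ have distinct leaders, so $\xi$ lies on a component of $\Zero(G)$ of codimension $|G|$. By Lemma~\ref{le:prol}, $G$ is admissible.

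Give $y_j^{(k)}$ the level $\max\{k-\beta_j,0\}$ and $A_i^{(k)}$ the level $\alpha_i+k$. Then
\[
\nu_k=\sum_j\beta_j+\sum_i\min\{\alpha_i,k+1\}\le(1+1/\kappa)J.
\]
For convex $\varphi$, Lemmas~\ref{le:count} and~\ref{le:convex} yield
\begin{equation}\label{eq:phi}
r\le(h+1)\Bigl(\frac{\varphi(2J)}{\varphi(0)}\Bigr)^{(1+1/\kappa)J}\prod_{i=1}^p\Bigl[m_i\prod_{k=\alpha_i+1}^{2J}\Bigl(1+m\frac{\varphi(\alpha_i)}{\varphi(k)}\Bigr)\Bigr].
\end{equation}
We choose
\[
\varphi(x)=(x+c)(x+\gamma)^{a-1},\qquad c=\frac J{mP}\le\gamma=\frac JQ .
\]
Its second derivative has the sign of $2(x+\gamma)+(a-2)(x+c)>0$, so it is convex. Moreover
\[
\varphi(2J)/\varphi(0)=(1+2mP)(1+2Q)^{a-1}\le3mP(3\kappa q)^{a-1}.
\]

If $\alpha_i=0$, then $\varphi(0)/\varphi(k)\le c/k$. The logarithm of the inner product in \eqref{eq:phi} is then at most
\[
\int_0^{2J}\log\Bigl(1+\frac J{Px}\Bigr)dx\le\frac JP\bigl(1+\log(1+2P)\bigr)\le\frac{3J}p ,
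\]
where we used $1+2P\le(3p)^2$. These indices contribute at most $3J$ in total.

If $\alpha_i>0$, then $\varphi(\alpha_i)/\varphi(k)\le((\alpha_i+\gamma)/(k+\gamma))^a$, because $c\le\gamma$. The logarithm of the inner product is at most
\[
(\alpha_i+\gamma)m^{1/a}\int_0^\infty\log(1+x^{-a})\,dx
=(\alpha_i+\gamma)m^{1/a}\int_0^\infty\frac{a\,dx}{1+x^a}
\le(\alpha_i+\gamma)\frac{a^2m^{1/a}}{a-1}.
\]
The sum of $\alpha_i+\gamma$ over these indices is at most $J+Q\gamma=2J$. Together with $\log(h+1)\le J$, this proves the theorem.
\end{proof}

\begin{corollary}\label{co:upper}
For $p\ge2$ we have $\log r=O(B)$, with $B$ as in \eqref{eq:B}. As $q\to\infty$ we have $\log r\le(1+o(1))B$, uniformly in the other parameters.
\end{corollary}
\begin{proof}
Write $\mu=\log(p/q)+\mu_0$, where $\mu_0=\max\{\log q,\lambda(q)\log m\}$. For large $q$ take
\[
\kappa=\log q,\qquad\epsilon=\frac1{\log\log q},\qquad a=\max\Bigl\{1+\epsilon,\ \frac{\log m}{\log(\epsilon^2\log q)}\Bigr\}.
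\]
Then $a\log q=(1+o(1))\mu_0$. Since $m^{1/a}\le\epsilon^2\log q$ and $a/(a-1)\le2/\epsilon$, the last term in the bracket of Theorem~\ref{th:explicit} is at most $4\epsilon a\log q=o(\mu)$. Also $\log(3mP)=\log p+o(\mu)$ and $(a-1)\log(3\kappa q)=(a-1)\log q+o(\mu)$. So the bracket equals $\log(p/q)+a\log q+o(\mu)=(1+o(1))\mu$.

For bounded $q$ take $\kappa=1$ and $a=2+\log m$. The bracket is then $O(\log p+\log m)=O(\mu)$.
\end{proof}

\subsection{Degree bound in terms of the order}

When $J$ is much larger than $h$, the levels should follow the orders of a characteristic set under an orderly ranking. Such a set may have large degrees. We avoid using its elements as equations by introducing auxiliary unknowns at a few levels.

\begin{theorem}\label{th:order}
If $p\ge2$ and $h\ge1$, then under every ranking $r\le m^p(phm)^{O(h\lambda(p))}$.
\end{theorem}
\begin{proof}
Let $C_1,\dots,C_p$ be a characteristic set of $\I$ under an orderly ranking, with orders $e_i$. For $E\le k$ let $\mathcal N_{E,k}$ be the span of the differentials at $\xi$ of the $C_i^{(l)}$ with $e_i\le E$ and $e_i+l\le k$. Its dimension is $\sum_{e_i\le E}(k-e_i+1)$, and $\mathcal N_{E,E}$ is the conormal space of $V_E$.

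Fix $E\le h$. Choose in $Z_E\setminus\Y^{[E]}$ a transcendence basis of $K(X_E)$ over $K(V_E)$. By Lemma~\ref{le:prol} and \eqref{eq:dim}, the number of remaining elements of $Z_E\setminus\Y^{[E]}$ is $\dim V_E-d(E+1)\le h$. In $\A^{[E]}$, replace the basis by new differential indeterminates, which we adjoin to $K$, and replace the remaining elements by new differential unknowns $z_E$. This gives a system $G_E$ of degree at most $m$ in $\Y^{[E]}$ and $z_E$.

The system $G_E$ has a zero $(\xi,\eta_E)$ with $\eta_E$ algebraic over $K(\xi^{[E]})$, corresponding to a generic point of $X_E$. By Lemma~\ref{le:prol} and separability, the common kernel of the differentials of $G_E$ at this zero projects isomorphically onto the tangent space of $V_E$. So their span is generated by $\mathcal N_{E,E}$ and one form $\mathrm dz-\omega_z$ for each $z\in z_E$, with $\omega_z$ in the span of $\mathrm d\Y^{[E]}$. The derivation commutes with $\mathrm d$. Hence the span of the differentials of $G_E^{[k-E]}$ is generated by $\mathcal N_{E,k}$ and the forms $\mathrm dz^{(l)}-\omega_z^{(l)}$ with $l\le k-E$.

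Put $R=\lceil\lambda(p)\rceil\ge2$, $E_0=0$ and $E_s=\min\{h,\lceil h/p\rceil R^{s-1}\}$, stopping at the first $S$ with $E_S=h$. Then $S\le R+1$. Let
\[
c_s=E_s\cdot\#\{i:E_{s-1}<e_i\le E_s\}.
\]
We have $c_1\le(h/p+1)\min\{p,h\}\le2h$ and $\sum_{s\ge2}c_s\le Rh$.

Carry out the construction for $E_0,\dots,E_S$, with separate new variables each time. Give $y_j^{(k)}$ the level $k$, and give the $l$th derivatives of the members of $z_E$ and $G_E$ the level $E+l$. Take $T=h$, and let $Z$ consist of the variables of level at most $h$. Go through the equations of level at most $h$ by increasing level, taking proper derivatives first within each level. Put an equation in $G$ if its differential is independent of the earlier ones.

Let $E_s$ be the largest of the chosen numbers not exceeding $k$. By the description of the spans, the number of members of $G$ of level at most $k$ is $\dim\mathcal N_{E_s,k}$ plus the number of auxiliary variables of level at most $k$. For $k=h$ this is the codimension of the locus of our point, whose coordinates are algebraic over $K(\xi^{[h]})$. So $G$ is admissible. For $E_{s-1}\le k<E_s$ it gives
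\[
\nu_k=\sum_{e_i\le E_{s-1}}e_i+(k+1)\#\{i:e_i>E_{s-1}\}\le h+c_s .
\]
The set $G$ contains at most $p$ members of $G_{E_0}$. For $s\ge1$, the number of members of $G_{E_s}$ in $G$ is at most $h+\dim\mathcal N_{E_s,E_s}-\dim\mathcal N_{E_{s-1},E_s}\le h+c_s$. All other members of $G$ are proper derivatives of equations of these systems.

Put $M=|G|\le(p+(S+1)h)(h+1)\le(ph)^{O(1)}$. Let $\varphi(0)=1$, and let $\varphi$ be linear on $[E_s,E_{s+1}]$ with slope $Mm\varphi(E_s)$. It is convex, and $\varphi(E_s)/\varphi(E_{s-1})\le2Mmh$. In Lemma~\ref{le:count}, an undifferentiated equation contributes a factor at most $m$. By Lemma~\ref{le:convex}, a proper derivative contributes at most $1+1/M$. Therefore
\[
r\le3(h+1)m^p\prod_{s=1}^S(2Mm^2h)^{h+c_s}\le3(h+1)m^p(2Mm^2h)^{(2R+3)h}.\qedhere
\]
\end{proof}

\section{Optimality of the degree bound}

\subsection{Systems of large differential degree}

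\begin{lemma}\label{le:segment}
Let $L_1,\dots,L_d$ be linear forms in $\Y$ with rational coefficients, and let $b_1,\dots,b_n\ge0$ be integers with sum $h$. Then, on $V_h$,
\[
r\ge\deg\bigl(F,u_{00}^{(h)}\bigr)\ge\Deg\bigl(L_1^{[h]},\dots,L_d^{[h]},\ (y_j^{(k)})_{k<b_j}\bigr).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:bir} with $k=h$, and then (D2). Specialize $\zeta_i$ to $-L_i$ for $i\ge1$. With $c_j=b_1+\dots+b_{j-1}$, specialize $u_{0j}^{(l)}$ to $c_j!\,\epsilon^{-j}$ for $l=c_j$ and to $0$ otherwise. For $k<b_j$, the function $-\epsilon^j\zeta_0^{(c_j+k)}$ becomes a polynomial in $\epsilon$ with constant term $\frac{(c_j+k)!}{k!}y_j^{(k)}$. Now set $\epsilon=0$.
\end{proof}

The next construction stores $M$ numbers as $\ell$ Taylor coefficients of each of $M/\ell$ functions. An equation of order about $\ell$ can involve all these numbers. Its time-dependent coefficients allow it to prescribe $R\ell$ Taylor coefficients of a new function. So $M/(R\ell)$ equations, of total order about $M/R$, suffice to raise all $M$ numbers to the $m$th power.

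\begin{lemma}\label{le:example}
Let $f,g\ge1$, $R\ge2$ and $S\ge0$ be integers, and put $N=R^S$ and $M=fgN$. Suppose $p\ge2gN$ and $d\ge2(N-1)$. Then over $\mathbb C(t)$, with $t'=1$, there is a prime differential ideal of dimension $d$ which has a characteristic set of $p$ elements of degree at most $m$ under an orderly ranking, and for which
\[
h\le M\Bigl(1+\frac S{R-1}\Bigr),\qquad r\ge m^{p-2gN}\,(g/3)^M\,m^{SM}.
\]
\end{lemma}
\begin{proof}
For $0\le s\le S$ put $N_s=R^{S-s}$, $\ell_s=M/N_s$ and $E_s=\ell_0+\dots+\ell_{s-1}$. Put $h=M+\sum_{s=1}^SN_sE_s$. As $N_sE_s\le M/(R-1)$, this number satisfies the stated bound.

We use the unknowns
\[
\begin{gathered}
v_{ij}\ (i\le N,\ 1\le j\le g),\qquad w_{ij}\ (i\le N,\ 2\le j\le g),\\
y_{si}\ (1\le s\le S,\ i\le N_s),\qquad x_{si}\ (0\le s<S,\ i\le N_s),
\end{gathered}
\]
and write $w_{i1}=v_{i1}$ and $y_{0i}=w_{ig}$. For $s\ge1$ there are $M$ derivatives $x_{s-1,j}^{(l)}$ with $E_{s-1}\le l<E_s$. Enumerate them as $X_{sik}$, with $1\le i\le N_s$ and $0\le k<\ell_s$. Let $\epsilon_1,\dots,\epsilon_S\in\mathbb C$ be algebraically independent over $\mathbb Q$. The equations are
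\begin{align}
v_{ij}^{(f)}&=0,\label{eq:v}\\
w_{ij}+t^{h+1}w_{ij}^2&=w_{i,j-1}+v_{ij}+t\,w_{i,j-1}v_{ij}\qquad(j\ge2),\label{eq:w}\\
y_{si}^{(E_s)}&=\sum_{k<\ell_s}\frac{t^k}{k!\,\epsilon_s^k}\,X_{sik}^m\qquad(s\ge1).\label{eq:y}
\end{align}
Their number is $p_0\le2gN$, and there are at most $2(N-1)$ unknowns $x_{si}$. Add $p-p_0$ unknowns $z_i$ with the equations
\begin{equation}\label{eq:z}
z_i^m=1+it\qquad(1\le i\le p-p_0),
\end{equation}
and add unknowns which occur in no equation until the total is $p+d$.

This system is autoreduced for an orderly ranking in which $v_{ij}<w_{i2}<\dots<w_{ig}$. The equations \eqref{eq:z} are successively irreducible by Eisenstein's criterion at $t=-1/i$. Equation \eqref{eq:w} is irreducible because it is linear in $v_{ij}$, with nonzero coefficient $1+tw_{i,j-1}$, and $v_{ij}$ occurs in no earlier equation. The other equations are linear in their leaders. So we have a characteristic set of a prime differential ideal of dimension $d$ and order $h$.

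In Lemma~\ref{le:segment}, take for the $L_i$ the forms $x_{si}-y_{si}$ and the unused unknowns. Take $b=E_s$ for $y_{si}$ with $s<S$, $b=E_S+\ell_S$ for $y_{S1}$, and $b=0$ otherwise. These numbers sum to $h$.

Treat $t$ as a coordinate. The derivatives of the equations which have order at most $h$, with the separants inverted, define a variety $\mathcal X$ smooth over the $t$-line. Its generic fibre is open in $V_h$, so $\mathcal X$ is irreducible. By (D1), it suffices to count isolated points in a fibre of the map on $\mathcal X$ given by $t$ and the functions of Lemma~\ref{le:segment}.

Impose $t=0$, $L_i^{[h]}=0$, and $y_{si}^{(k)}=0$ for $k<E_s$. There are $m^{p-p_0}$ choices for the $z_i$. For each choice, all other coordinates are polynomials in the $M$ free coordinates $v_{ij}^{(k)}$, $k<f$. Let $\Phi_s:\mathbb C^M\to\mathbb C^M$ be the map given by the $y_{si}^{(E_s+k)}$ with $0\le k<\ell_s$. It remains to show that $\Deg\Phi_S\ge(g/3)^Mm^{SM}$.

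View the coordinates as derivatives of power series at $t=0$. Each $v_{ij}$ is a polynomial of degree less than $f$. The term $t^{h+1}w_{ij}^2$ has no effect up to order $h$, so to that order $y_{0i}$ is determined by
\[
1+ty_{0i}=\prod_{j=1}^g(1+tv_{ij}).
\]
Counting the ordered factorizations of a general polynomial of degree $fg$ gives
\[
\Deg\Phi_0=\bigl((fg)!/f!^{\,g}\bigr)^N\ge(g!)^{fN}\ge(g/3)^M .
\]
Next, differentiate \eqref{eq:y} $k$ times, set $t=0$ and multiply by $\epsilon_s^k$. This expresses $\epsilon_s^ky_{si}^{(E_s+k)}$ as a polynomial in $\epsilon_s$ with constant term $X_{sik}^m$. Its coefficients are functions defined over $\mathbb Q(\epsilon_1,\dots,\epsilon_{s-1})$, and the $X_{sik}$ are the components of $\Phi_{s-1}$. By (D2), $\Deg\Phi_s\ge m^M\Deg\Phi_{s-1}$, which completes the proof.
\end{proof}

\begin{example}\label{ex:small}
Two smaller systems are handled by the same proof, for every $d$. The equations \eqref{eq:z} alone give $h=0$ and $r\ge m^p$. For $p\ge2$ and transcendental $\epsilon$, the equations
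\[
v^{(f)}=0,\qquad y^{(f)}=\sum_{k<f}\frac{t^k}{k!\,\epsilon^k}\bigl(v^{(k)}\bigr)^m,
\]
completed by \eqref{eq:z}, give $h=2f$ and $r\ge m^f$. Here one takes $b=2f$ for $y$.
\end{example}

\subsection{The maximal differential degree}

Let $\Delta(p,d,J,m)$ be the largest differential degree of a prime differential ideal of dimension $d$ which has a characteristic set of $p$ elements of degree at most $m$, with Jacobi number at most $J$. The field and the ranking are arbitrary.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for all $p,m\ge2$ and $d,J\ge0$,
\[
cB\le\log\Delta(p,d,J,m)\le CB,
\]
where $B$ is given by \eqref{eq:B}. Moreover $\log\Delta=(1+o(1))B$ as $\min\{p,d\}\to\infty$, uniformly in all the parameters. The lower bounds are attained under orderly rankings.
\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{co:upper}. For the lower bounds, recall that the Jacobi number equals the order under an orderly ranking.

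Let $p\to\infty$. If $J\le p/\log^2p$, then $J\mu=o(p\log m)$, and the first system of Example~\ref{ex:small} gives $\log\Delta\ge(1-o(1))B$. Suppose $J>p/\log^2p$. Let $R$ and $S$ satisfy $S/R\to0$, $N=R^S\le p/\log^3p$ and $2(N-1)\le d$. Apply Lemma~\ref{le:example} with
\[
g=\Bigl\lfloor\frac p{N\log^3p}\Bigr\rfloor,\qquad f=\Bigl\lfloor\frac J{gN(1+S/(R-1))}\Bigr\rfloor .
\]
Then $h\le J$, $gN=o(p)$ and $gN=o(J)$, so that $M=(1-o(1))J$. We obtain
\begin{equation}\label{eq:low}
\log\Delta\ge(1-o(1))\bigl(p\log m+J\log(p/N)+JS\log m\bigr)-O(J\log\log p).
\end{equation}
The last term is $o(J\log p)$. The choice $S=0$ is allowed for every $d$ and gives
\begin{equation}\label{eq:low0}
\log\Delta\ge(1-o(1))(p\log m+J\log p).
\end{equation}
If $q\to\infty$, we may also take $R=\lceil\log q\rceil$ and the largest $S$ with $R^S\le q/\log^3q$. Then $S\sim\lambda(q)$ and $p/N\ge p/q$. The better of \eqref{eq:low} and \eqref{eq:low0} is at least $(1-o(1))B$.

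If $q$ is bounded, then $B=O(p\log m+J\log m+J\log p)$. The first two terms are $O(\log\Delta)$ by Example~\ref{ex:small}. So is the third: for large $p$ by the preceding argument with $S=0$, and for bounded $p$ because $\log p=O(\log m)$.
\end{proof}

With $\lambda=\lambda(q)$ we have $\exp B=m^pp^J\max\{1,m/\lambda\}^{\lambda J}$, which is the expression in the abstract. Take $d=J=p$ large and let $m\to\infty$. The exponent of $m$ is then $(1+o(1))p\lambda(p)$, while $n+h\le3p$. This rules out any bound $c(n,h)m^{O(n+h)}$. The same systems show that Theorem~\ref{th:order} is optimal, up to a constant factor in the exponent, when $d\ge p$ and $m\ge ph$.

\section{Computation of differential Chow forms in time polynomial in the degree}

\subsection{The leading degrees of a characteristic set}

The algorithm will work in a field extension of degree $\delta$. We first show that $\delta\le r$. The difficulty is that a projection can lower the order.

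\begin{lemma}\label{le:proj}
Let $\tilde\xi=(\xi_1,\dots,\xi_{n-1})$, where $n-1>d$. If $\xi_n\in K\langle\tilde\xi\rangle$, then $r(\tilde\xi)\le r(\xi)$.
\end{lemma}
\begin{proof}
Let $\tilde h\le h$, $\tilde\zeta_i$ and $\tilde F$ be the data attached to $\tilde\xi$, and put $K_k=K(\tilde\xi^{[k]})$. By \eqref{eq:dim}, $K_k(\xi_n^{[k]})$ has transcendence degree $h-\tilde h$ over $K_k$ for all $k\ge h$.

For $\theta\in K\langle\tilde\xi\rangle$, let $\rho(\theta)$ be the least $k$ such that $\theta$ is algebraic over $K_k$. Expand $\mathrm d\theta$ in the differentials of the parametric derivatives of $\tilde\xi$ for an orderly ranking. If $\rho(\theta)>\tilde h$, then $\rho(\theta)$ is the highest order which occurs, and the parametric derivatives of this order remain parametric when differentiated. Hence $\rho(\theta')=\rho(\theta)+1$ in that case.

Suppose that $s=\rho(\xi_n^{(j)})>h$ for some $j\le\tilde h$. For $k\ge s$, the $s-j$ elements $\xi_n^{(i)}$ with $k-s+j<i\le k$ have distinct values of $\rho$, all greater than $k$. So they are algebraically independent over $K_k$. This is impossible, because $s-j>h-\tilde h$. Thus $\xi_n^{[\tilde h]}$ is algebraic over $K_h$, and the $\xi_n^{(l)}$ with $\tilde h<l\le h$ are algebraically independent over $K_h(\xi_n^{[\tilde h]})$.

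In the identity $F(\bu,\zeta)=0$ we may therefore divide these $\xi_n^{(l)}$ by $\epsilon$ and multiply every $u_{in}^{(k)}$ by $\epsilon$. Let $F_0$ be the part of $F$ of least degree in the $u_{in}^{(k)}$. The lowest power of $\epsilon$ shows that $F_0$ vanishes at the point with
\[
u_{i0}^{(k)}=\tilde\zeta_i^{(k)}-\sum_{l=\tilde h+1}^k\binom kl u_{in}^{(k-l)}\xi_n^{(l)}\qquad(0\le i\le d,\ 0\le k\le h).
\]
So does $\tilde F$, which has order $\tilde h$.

Apart from $u_{00}^{(\tilde h)}$, the displayed values are algebraically independent over $K(\bu^{[h]})$. By (D2) it suffices to check this when $u_{0n}=1$ and all other $u_{in}^{(k)}$ vanish. The values are then $\tilde\zeta_1^{[h]},\dots,\tilde\zeta_d^{[h]}$, the $\tilde\zeta_0^{(k)}$ with $k<\tilde h$, and the $\tilde\zeta_0^{(k)}-\xi_n^{(k)}$ with $k>\tilde h$. These are independent by (F2) for $\tilde F$ and the preceding paragraph on $\xi_n$. So the point is a generic zero of $\tilde F$, and $\tilde F$ divides $F_0$.
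\end{proof}

\begin{theorem}\label{th:delta}
Under every ranking, $\delta\le r$.
\end{theorem}
\begin{proof}
Put $x=(\xi_{p+1},\dots,\xi_n)$. Over $K\langle x\rangle$, the tuple $(\xi_1,\dots,\xi_p)$ has dimension zero and order $o=\sum o_j$. By Lemma~\ref{le:segment} with $b_j=o_j$, its Chow form has degree at least $\delta$ in $u_{00}^{(o)}$.

Adjoin differential indeterminates $c_1,\dots,c_p$ to $K$, and put $w=\sum_{j\le p}c_j\xi_j$. The minimal differential polynomial of $w$ over $K\langle x\rangle$ then has order $o$ and degree at least $\delta$ in $w^{(o)}$. By Lemma~\ref{le:bir}, $K\langle x,w\rangle=K\langle\xi\rangle$. Replace $\xi_1$ by $w$, which is a linear change of unknowns, and remove $\xi_2,\dots,\xi_p$ one at a time. Lemma~\ref{le:proj} gives $r\ge r(x,w)$.

The ideal of $(x,w)$ is $\sat(H)$, where $H$ is the above minimal polynomial, normalized to be irreducible over $K$. This ideal has order $\tilde h=\ord H$, and the locus of $(x,w)^{[\tilde h]}$ is the hypersurface $H=0$. Apply Lemma~\ref{le:bir} to $(x,w)$ with $k=o$, and specialize $(\zeta_0,\dots,\zeta_d)$ to $-(w,x)$. By (D2), $r(x,w)\ge\deg(H,w^{(o)})\ge\delta$.
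\end{proof}

\subsection{An algorithm for the differential Chow form}

We count arithmetic operations, derivations and zero tests in $K$, and random bits. The input is a division-free straight-line program of length $L$ which computes $\A$ from $\Y^{[e]}$ and elements of $K$, together with the leaders and the degrees in the leaders.

We first work over a rational function field $K(\bt)$. Put $\hat h=pe\ge h$. The indeterminates $\bt$ are the parametric derivatives of $\xi$ of order at most $e+\hat h$, the elements of $\bu^{[\hat h]}$, and the entries of two vectors $W$ and $v$. Once $h$ is known, these vectors are cut to one entry for each element of $\bu_0^{[h]},\dots,\bu_d^{[h]}$.

\begin{algorithm}
\caption{The differential Chow form at a generic point}
\smallskip
\textbf{Input:} a characteristic set $\A$ of $\I$ under an arbitrary ranking.\\
\textbf{Output:} $h$, $\deg F$ and $F(W)/F(v)\in K(\bt)$.
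\begin{enumerate}
\item Form a straight-line program for $\A^{[\hat h]}$ by the Leibniz rule.
\item Adjoin the leaders to $K(\bt)$ in turn, obtaining a field $\E$ of degree $\delta$ and its multiplication table. Solve the proper derivatives in $\A^{[\hat h]}$ for their leaders, in order of increasing rank. This gives the coordinates of $\xi$ in $\E$.
\item Project the kernel of the Jacobian matrix of $\A^{[\hat h]}$ at $\xi$ to the coordinates $\Y^{[\hat h]}$. Let $h$ be the dimension of the image minus $d(\hat h+1)$.
\item Let $U=(\bu^{[h]},\zeta^{[h]})$. Consider $\A^{[h]}=\PP_0^{[h]}=\dots=\PP_d^{[h]}=0$, where the hyperplanes have the coefficient vector $U+sW+\tau v$. The unknowns are $Z_h$ and $\tau$, with initial values $(\xi,0)$ at $s=0$. Choose a nonzero maximal minor of the Jacobian matrix and fix the other unknowns. This defines a solution $y(s),\tau(s)$ over $\E[[s]]$.
\item For $D=1,2,\dots$, compute $\tau(s)$ modulo $s^{(D+1)^2}$. Search by linear algebra for a nonzero $Q\in\E[s,\tau]$ of degree at most $D$ with $Q(s,\tau(s))\equiv0$ modulo $s^{(D+1)^2}$. Stop at the first success.
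\item Let $\theta$ be the coefficient of $s^D$ in $Q$ divided by that of $\tau^D$. Compute the minimal polynomial $\chi$ of $\theta$ over $K(\bt)$. Return $h$, $D\deg\chi$ and $(-1)^{\deg\chi}\chi(0)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{le:alg}
Algorithm 1 is correct and uses $(Ln(e+1)r)^{O(1)}$ operations in $K(\bt)$. It applies the derivation only to elements of $K$.
\end{lemma}
\begin{proof}
Step 3 is correct by Lemma~\ref{le:prol} and \eqref{eq:dim}. On the tangent space of $X_h$, the differentials of the $\PP_i^{(k)}$ have rank $(d+1)(h+1)-1$, because this is the transcendence degree of $\zeta^{[h]}$ over $K(\bu^{[h]})$. Their partial derivatives with respect to $\tau$ contain distinct entries of $v$ as constant terms, and so raise the rank by one. Hence the Jacobian matrix in Step 4 has full row rank. By Lemma~\ref{le:prol}, $y(s)$ lies on $X_h$. Therefore $F$ vanishes at $U(s)=U+sW+\tau(s)v$.

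Let $F_1$ be the unique factor of $F$, irreducible over $\overline K$, which vanishes at $U$, and let $D_1$ be its degree. Put
\[
P(s,\tau)=F_1(U+sW+\tau v).
\]
Then $\tau(s)$ is the branch of $P=0$ at the origin, where $\partial P/\partial\tau\ne0$. Let $\Omega$ be the algebraic closure of the field generated over $K$ by the indeterminates other than $W$ and $v$. In $\Omega[W,v,\tau,s,s^{-1}]$, the polynomial $P$ arises from $F_1(W)$ by an automorphism. It is not divisible by $s$ in $\Omega[W,v,\tau,s]$. By Gauss's lemma it is irreducible in $\Omega(W,v)[s,\tau]$. Its leading form is $F_1(sW+\tau v)$.

We claim that Step 5 fails for $D<D_1$. The series $s^i\tau(s)^j$ with $i+j\le D$ are linearly independent, so their Wronskian with respect to $s$ is nonzero. Translations of $s$ and $\tau$ act unipotently on the span of these monomials. Hence the Wronskian is a polynomial in the derivatives $d^k\tau/ds^k$ with $k\ge1$. Now
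\[
\frac{d\tau}{ds}=-\frac{\nabla F_1(U(s))\cdot W}{\nabla F_1(U(s))\cdot v}.
\]
So the Wronskian equals $\omega(U(s))$, where $\omega$ is a rational function over $\overline K(W,v)$ whose denominator is a power of $\nabla F_1\cdot v$. Since $U$ is a generic zero of $F_1$ over that field, $\omega(U)\ne0$. Thus no nonzero linear combination of the monomials vanishes to order $\binom{D+2}2\le(D+1)^2$, which proves the claim.

For $D=D_1$, the polynomial $P$ solves the linear system of Step 5 over $\Omega(W,v)\supseteq\E$. By B\'ezout's theorem for plane curves, every solution is a multiple of $P$. So $\theta=F_1(W)/F_1(v)$. Its conjugates over $K(\bt)$ are the corresponding quotients for the irreducible factors of $F$ over $\overline K$, and these quotients are distinct. This proves that the output is correct.

Step 1 costs $O(L(\hat h+1)^2)$ operations and is the only step which differentiates. An operation in $\E$ costs $\delta^{O(1)}$ operations in $K(\bt)$. The other steps consist of univariate interpolation, linear algebra and arithmetic with truncated power series, all of size polynomial in $L$, $n$, $e$, $\delta$ and $D_1$. Finally $D_1\le(d+1)r$, and $\delta\le r$ by Theorem~\ref{th:delta}.
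\end{proof}

\begin{theorem}\label{th:alg}
There is a probabilistic algorithm which, with probability at least $9/10$, returns $h$ and a division-free straight-line program over $K$ for the differential Chow form of $\I$ after
\[
\bigl(Ln(e+1)r\bigr)^{O(1)}
\]
operations. It needs no prior knowledge of $h$ or $r$. For $p\ge2$ this number is at most
\[
(nL)^{O(1)}\exp O(B)\le(nL)^{O(1)}m^{O(p+J\log p)}.
\]
\end{theorem}
\begin{proof}
For $N=4,8,16,\dots$, replace $\bt$ by a vector $\bt^*$ of independent random integers in $[1,2^{3N}]$, and run the first $N$ operations of Algorithm 1 over $K$. Stop when a run finishes. Each of these integers is built from its bits in $O(N)$ operations.

Count reading an input as an operation. The first $N$ results of the computation over $K(\bt)$ are quotients of polynomials of degree at most $2^N$. Suppose that none of their nonzero numerators and denominators vanishes at $\bt^*$. Then the run over $K$ has the same outcome at every zero test, and its results are the specialized ones. By the Schwartz--Zippel lemma \cite{Schw}, this assumption fails with probability at most $N2^{N+1}/2^{3N}\le2^{-N}$. The sum over all $N$ is less than $1/10$. If no run fails, Lemma~\ref{le:alg} bounds the last value of $N$ polynomially.

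The record of the last run is a program with divisions for $F(W)/F(v)$, all of whose divisors are nonzero at $\bt^*$. In particular $F(v^*)\ne0$. Fix all inputs except $W$ at their values in $\bt^*$. Following \cite{Str}, substitute $W^*+s(W-W^*)$ for $W$, compute modulo $s^{\deg F+1}$, and set $s=1$. Each divisor has a nonzero constant term in $K$, so it can be inverted by a geometric series. The result is a division-free program of polynomial length for $F(W)/F(v^*)$, which is the Chow form up to a nonzero factor in $K$.

The last assertion follows from Corollary~\ref{co:upper} and $e\le J$.
\end{proof}

\begin{remark}
The algorithms of \cite{LL} are deterministic and list all coefficients of $F$. For $p\ge2$ our bound also lowers the cost of that task. By Cramer's rule applied to $A_1',\dots,A_p'$, each $\xi_j^{(k)}$ is a polynomial of degree $O((k+1)pm)$ in the leaders and parametric derivatives, divided by the $2k$th power of the product of the separants. Take a form of degree $D$ and order at most $J$ with undetermined coefficients. Substitute $u_{i0}=\zeta_i$ and these expressions, clear denominators, and pseudo-divide by $A_p,\dots,A_1$ with fixed powers of the initials. The remainder is linear in the undetermined coefficients and vanishes exactly when the form lies in $\sat(F)$. It has degree $O((m+1)^pD(J+1)pm)$ in $O(n(d+1)(J+1))$ variables. A search by increasing order and then degree, as in \cite{LL}, up to the bound of Corollary~\ref{co:upper} therefore costs $(n\exp B)^{O(n(d+1)(J+1))}$ operations.
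\end{remark}

\section{Conclusion}

We have determined the logarithm of the largest differential degree in terms of the number of equations, their degree, the dimension and the Jacobi number. The answer holds up to a constant factor for all $p,m\ge2$, and it is asymptotically exact when $p$ and $d$ are large. A straight-line program for the differential Chow form can be found in probabilistic time polynomial in the input size and the actual degree.

Three questions remain open. The first is whether $J$ can be replaced by $h$ in Theorem~\ref{th:main} for all rankings. Theorem~\ref{th:order} gives this up to a constant factor when $d\ge p$ and $m\ge ph$, but it leaves a gap for small $m$. The second is the exact constant in Theorem~\ref{th:main} when $p$ or $d$ is fixed. The third is whether the cost in Theorem~\ref{th:alg} can be achieved in bit operations, since our count concerns operations in $K$ only.

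\end{document}
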